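\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{The line shape and the damping of the string states of a hole in an antiferromagnetic state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The noncrossing equation for a hole in the $t$-$J$ model is studied with gapless magnons and with the full momentum dependence. It is proved that for $J/t\to0$ every string peak is a copy of the lowest peak convolved with a Lorentzian. The half-width of the $n$-th Lorentzian is $\pi b w_nJ$. The numbers $w_n=0,\ 0.762,\ 1.518,\dots$ are universal, and $b>0$ is given explicitly by the solution at $J=0$. The existence of the quasiparticle pole near the bottom of the band is proved without the dominant pole approximation. For all $J\le t$ its residue is bounded above and below by multiples of $J/t$, and the band width by multiples of $J$. The rescaled residue and dispersion near the bottom of the band are shown to have limits, which are determined by an equation free of $J/t$.
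\end{abstract}

\section{Introduction}

A hole moving through an antiferromagnet emits magnons, and for $J\ll t$ this changes its spectrum completely. The standard description is the noncrossing, or self-consistent Born, equation \cite{svr,klr}. Kane, Lee and Read \cite{klr} argued from a dominant pole approximation that it gives a quasiparticle with residue of order $J/t$ and band width of order $J$. Belinicher and Chernyshev \cite{bc} arrived at the same estimates in their spin-fermion representation of the Hubbard operators, where the hole also has a primary dispersion of order $t$.

For Ising exchange the equation is exactly solvable \cite{sr,cl}, and its spectrum consists of the undamped string levels of \cite{bnk}. For isotropic exchange it has mostly been solved numerically \cite{mh,lm,nb}; an approximate analytical treatment is given in \cite{cm}. The numerical solutions show string resonances whose positions scale as $J^{2/3}$. At moderate $J/t$ the residue was fitted in \cite{mh} by a power close to $2/3$ rather than $1$. We know of no published formula for the shapes and widths of the resonances, and of no proof of the estimates of \cite{klr,bc}.

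In this work the shapes and widths are obtained in the limit $J/t\to0$. The estimates of the residue and the band width are replaced by two-sided bounds, and near the bottom of the band by asymptotic equalities. A primary dispersion is allowed. All statements concern the noncrossing equation with one-magnon vertices. The two-magnon term of \cite{bc} is not included. Nothing is claimed about the exact $t$-$J$ model, where a ferromagnetic polaron is expected at very small $J/t$ \cite{wa}.

First the Ising case is recalled. Then the isotropic problem and the results are formulated, and estimates uniform in $J/t$ are derived. These estimates give the quasiparticle pole. After that the equation near the edge of the spectrum is reduced to a differential equation, whose integration in the complex plane gives the damping. In the last part the line shape is identified.

Three ideas are borrowed. The passage from an $L^2$ bound to a uniform bound, and the expansion along a Perron--Frobenius eigenfunction, come from the theory of the quadratic vector equation \cite{aek}, which is our equation at $J=0$. The smoothing of a square root singularity into $\Ai'/\Ai$ is familiar from $q$-difference equations \cite{pr}. The variable $X-b\ln X$ used below is the approximate Fatou coordinate of a parabolic fixed point \cite{mi}.

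\section{Ising antiferromagnet}

We set $t=1$ and write the hole Green function as $G(k,-E)=-g(k,E)$. For Ising exchange every magnon has the energy $2J$, and $1/g(E)=E-4g(E+2J)$. The solution is a ratio of Bessel functions \cite{sr,cl},
\begin{equation}
g(E)=\tfrac12\,{\cal J}_{E/2J}(2/J)\big/{\cal J}_{E/2J-1}(2/J).
\end{equation}
Let $-a_1>-a_2>\dots$ be the zeros of the Airy function. For $J\to0$ the levels lie at $-4+2a_nJ^{2/3}+o(J^{2/3})$, and each has the residue $J+o(J)$. They have neither dispersion nor width. Both effects appear, on the smaller scale $J$, when the magnon energy depends on momentum.

\section{Isotropic antiferromagnet}

Momenta run over the magnetic Brillouin zone, a two-dimensional torus with measure normalized to one. The distance from $q$ to $0$ is $|q|$. The equation is
\begin{equation}\label{eq}
\frac1{g(k,E)}=D(k,E)\equiv E+e(k)-\int S(k,p)\,g\big(p,E+J\omega(k-p)\big)\,dp .
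\end{equation}
Here $e(k)$ is the primary dispersion, $J\omega$ is the magnon energy and $S$ is the square of the vertex. Put $\gamma_q=(\cos q_x+\cos q_y)/2$, $\nu_q=(1-\gamma_q^2)^{1/2}$ and $q=k-p$. The usual vertex of the $t$-$J$ model \cite{klr,mh,lm} gives
\begin{equation}\label{tj}
e=0,\quad \omega=2\nu_q,\quad
S=8\left[\frac{(\gamma_p-\gamma_q\gamma_k)^2}{\nu_q}+\nu_q\gamma_k^2+\gamma_p^2-\gamma_k^2\right]\ge0 .
\end{equation}

Below, $c$ and $C$ denote positive constants independent of $J$ and of momenta, and $\Omega=\max\omega$. Except for the lower bound on the band width, only the following properties are used.
\begin{itemize}
\item[(a)] $e$ is $C^1$. The functions $S$ and $\omega$ are Lipschitz, and $C^1$ for $q\ne0$.
\item[(b)] $2\alpha|q|\le\omega(q)\le C|q|$ for some $\alpha>0$, and $0\le S(k,p)\le C|q|$.
\item[(c)] If either argument of $S$ is fixed, $S>0$ for almost all values of the other.
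\end{itemize}
For (\ref{tj}), properties (a) and (b) hold because $\nu_q\asymp|q|$ and $\gamma_p-\gamma_q\gamma_k$ is smooth and vanishes at $q=0$. For (c), note that $S$ is real analytic when $q\ne0$. It does not vanish identically in $p$, since $S(k,0)=8\nu_k(1+\nu_k)$ and $S(0,p)=8\nu_p(1-\nu_p)$. It does not vanish identically in $k$, since $S=16\gamma_p^2$ when $\gamma_q=0$ and $S=8\gamma_k^2(1/\nu_q-1)$ when $\gamma_p=0$.

By (c) and continuity,
\begin{equation}\label{prim}
\int S(k,l)S(l,p)\,dl\ge c .
\end{equation}

The physical solution has the spectral representation
\begin{equation}\label{spec}
g(k,E)=\int\frac{\rho_k(d\lambda)}{\lambda+E}
\end{equation}
with probability measures $\rho_k$. Let $\lambda_k$ be the lowest point of the support of $\rho_k$, let $Z_k=\rho_k(\{\lambda_k\})$ be the residue, and put $E_J=-\inf_k\lambda_k$.

The constants in the results are determined at $J=0$. Let $g_c(k)$ be the value of the $J=0$ solution at its edge $E=E_0$. We will show that there is a positive function $\varphi$, unique up to a factor, for which
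\begin{equation}\label{P}
P(k,p)=g_c(k)^2S(k,p)\varphi(p)/\varphi(k)
\end{equation}
satisfies $\int P\,dp=1$. Thus $P$ defines a Markov chain, which describes the momenta of the hole along a long string. We denote by $\av{\cdot}$ the average over a step $k\to p$ of the stationary chain. Put
\begin{equation}
\omega_1(k)=\int P(k,p)\omega(k-p)\,dp,\qquad \bar\omega=\av{\omega_1},\qquad \psi=\varphi/g_c ,
\end{equation}
and normalize $\varphi$ by $\av\psi=\bar\omega$. Let $\chi$ solve $(1-P)\chi=\omega_1-\psi$ with $\av\chi=0$. Define
\begin{equation}\label{b}
\kappa=\frac{\av{g_c^2/\varphi}}{\bar\omega},\qquad
b=\frac1{\bar\omega}\Big\langle\big[\chi(p)+\omega(k-p)-\chi(k)-\psi(k)\big]^2\Big\rangle .
\end{equation}
We have $b>0$, because the square bracket is continuous and equals $-\psi(k)\neq0$ at $p=k$. Finally let
\begin{equation}\label{w}
\Delta_n=\pi b\,w_n,\qquad w_n=\sum_{m<n}\frac{\Ai'(-a_m)^2}{\Ai'(-a_n)^2},\qquad
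L_\Delta(dy)=\frac{\Delta\,dy}{\pi(y^2+\Delta^2)},
\end{equation}
where $L_0$ is the unit mass at $y=0$. We will prove three statements.

\medskip
{\bf A.} Let $0<J\le1$. There is an $r>0$, independent of $J$, such that
\begin{equation}\label{A}
cJ\le Z_k\le CJ\qquad\text{whenever }\lambda_k\le-E_J+rJ .
\end{equation}
This set of momenta contains a disc whose radius is independent of $J$. The band width $\max\lambda_k-\min\lambda_k$ is at most $\Omega J$. For the model (\ref{tj}) it lies between $cJ$ and $2J$.

\medskip
{\bf B.} There are probability measures $\mu_k$ on $[0,\infty)$, independent of $J$ and $n$, and energies
\[
\Lambda_n=-E_0+a_n\kappa^{-1/3}J^{2/3}+o(J^{2/3}),\qquad \Lambda_1=-E_J,
\]
with the following property. For each fixed $n$ and each continuous $F$ of compact support,
\begin{equation}\label{B}
\lim_{J\to0}\frac1J\int F\Big(\frac{\lambda-\Lambda_n}J\Big)\rho_k(d\lambda)=\varphi(k)\int F\;d(\mu_k*L_{\Delta_n})
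\end{equation}
uniformly in $k$.

\medskip
{\bf C.} Let $\varepsilon(k)$ be the lowest point of the support of $\mu_k$. Its minimum is zero. Wherever $\varepsilon(k)<r$,
\begin{equation}\label{Cc}
\lim_{J\to0}\frac{\lambda_k+E_J}J=\varepsilon(k),\qquad
\lim_{J\to0}\frac{Z_k}J=\varphi(k)\,\mu_k(\{\varepsilon(k)\})>0 .
\end{equation}

\medskip
To restore the units, replace $J$ by $J/t$ and multiply energies by $t$. In the Ising case the same formulas give $\varphi=1$, $\kappa=1/8$ and $b=0$, in agreement with Section 2.

\section{Estimates of the Green function uniform in $J$}

In this section $0\le J\le1$. Iterate (\ref{eq}) starting from $g=0$. By the Nevanlinna representation, each subsequent iterate has the form (\ref{spec}). For large ${\rm Im}\,E$ the iteration is a contraction in the supremum norm. By Vitali's theorem it therefore converges for all ${\rm Im}\,E>0$. The limit is the only solution of the form (\ref{spec}), and $\rho_k$ is weakly continuous in $k$.

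The iteration also gives a \emph{comparison principle}. Let $a(p)\le a(k)+J\omega(k-p)$ for all $k,p$. Suppose that a positive function $f$ satisfies
\begin{equation}\label{sup}
\frac1{f(k,E)}\le E+e(k)-\int S(k,p)f\big(p,E+J\omega(k-p)\big)dp\qquad(E>a(k)).
\end{equation}
Then $\lambda_k\ge-a(k)$, and $g\le f$ for $E>a(k)$. Indeed, suppose an iterate has no spectrum below $-a(k)$ and is at most $f$. The next denominator is then analytic off $(-\infty,a(k)]$ and is at least $1/f>0$ for $E>a(k)$. So the next iterate has the same two properties, and they pass to the limit.

Taking $f=1$ shows that $E_J\le C$. Taking for $f$ the solution at $J=0$, which decreases in $E$, shows that
\begin{equation}\label{mono}
E_J\le E_0,\qquad g(k,E)\le g(k,E)|_{J=0}\quad(E>E_0).
\end{equation}
Since $D\le E+e$, we also have $g\ge c$ on bounded intervals of $E>E_J$.

The self-energy in (\ref{eq}) has the spectral measure $\int S(k,p)\rho_p(\,\cdot-J\omega(k-p))\,dp$. By (c) and weak continuity, its support contains every point $\lambda_p+J\omega(k-p)$. It has no support below $\lambda_k$, because $1/g$ is analytic for $E>-\lambda_k$. Hence
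\begin{equation}\label{lip}
\lambda_k\le\lambda_p+J\omega(k-p).
\end{equation}

A prime will denote the derivative in the energy variable. For $E>-\lambda_k$, the representation (\ref{spec}) gives
\begin{equation}\label{st}
|g^{(j)}|\le\frac{j!\,g}{(E+\lambda_k)^j},\qquad
(E+\lambda_k)g\ \text{ and }\ (E+\lambda_k)^2|g'|\ \text{ are nondecreasing}.
\end{equation}
The same holds for $E>E_J$ with $E-E_J$ in place of $E+\lambda_k$.

Now we bound $g$ from above. Take $\eta>0$ with $J\le\eta\le1$, and put $E_1=E_J+\eta$, $E_2=E_1+2\Omega J$. Differentiation of (\ref{eq}) gives
\begin{equation}\label{der}
|g'|=g^2D',\qquad D'(k,E)=1+\int S(k,p)\,|g'(p,E+J\omega)|\,dp .
\end{equation}
Apply (\ref{der}) twice, using the decrease of $|g'|$, the bound $g\ge c$ and (\ref{prim}). The result is
\begin{equation}\label{two}
D'(k,E_1)\ge c\int|g'(p,E_2)|\,dp\ge c\,\min_lD'(l,E_2)\int g(p,E_2)^2dp .
\end{equation}
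By (\ref{st}), $D'(k,E_1)\le(1+2\Omega)^2D'(k,E_2)$. Choosing $k$ at the minimum of $D'(\cdot,E_2)$, we obtain $\int g(p,E_2)^2dp\le C$. By (\ref{st}) the same bound holds at $E_1$.

Since $J|g'|\le g$ for $E\ge E_1$, it follows from (a) that $D(\cdot,E_1)$ has Lipschitz constant at most $C+C\int g(p,E_1)dp\le C$. If $D_{\min}$ is its minimum, then
\[
\int\frac{dq}{(D_{\min}+C|q|)^2}\le\int g(p,E_1)^2dp\le C .
\]
In two dimensions the left side diverges as $D_{\min}\to0$. Therefore $g(k,E_1)\le C$. Together with (\ref{lip}) and (\ref{st}) this gives
\begin{equation}\label{main}
g(k,E)\le C\Big(1+\frac J{E+\lambda_k}\Big)\qquad(E>-\lambda_k).
\end{equation}
In particular, at $J=0$ the solution is bounded and uniformly Lipschitz in $k$ up to the edge. It converges uniformly to a positive Lipschitz function $g_c$ as $E\downarrow E_0$.

\section{The quasiparticle pole and the band width}

Let $J>0$. In this section $g$ and $D$ are regarded as functions of $z=(E-E_J)/J$, and $z$ stays bounded. Put $\varepsilon_J(k)=(\lambda_k+E_J)/J$. By (\ref{lip}) this function is Lipschitz uniformly in $J$, and $0=\min\varepsilon_J\le\varepsilon_J\le\Omega$.

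Call a function $\theta(k)\ge0$ \emph{slow} if $|\theta(k)-\theta(p)|\le\alpha|k-p|$. Call it \emph{admissible} if in addition $\theta\le\varepsilon_J$. For admissible $\theta$ and $z\ge-\theta(k)$ we have
\[
z+\omega(k-p)+\varepsilon_J(p)\ge\tfrac12\omega(k-p).
\]
By (\ref{st}), (\ref{main}) and (b), the integrands of $D$, $\partial_zD$ and $\nabla_kD$ are then bounded by $C/|k-p|$. A disc $|k-p|<\delta$ contributes $O(\delta)$ to these integrals. Outside the disc the integrands are uniformly continuous, uniformly in $J$ and $\theta$. Consequently $D$ extends to the closed region $z\ge-\theta(k)$ and is nonnegative there. Its first derivatives are bounded by $C$, and they have a modulus of continuity $\varpi$ independent of $J$ and $\theta$.

We need a \emph{continuation property}. Let $\theta$ be admissible, and let $O$ be an open set containing the set $\cal N$ of zeros of $D(k,-\theta(k))$. Then there is an $\eta>0$ such that every slow $\tilde\theta$ with $\theta\le\tilde\theta\le\theta+\eta$, and $\tilde\theta=\theta$ on $O$, is admissible.

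To prove it, choose $M$ so that $D(k,-\theta(k))\ge2/M$ in a neighbourhood of the complement of $O$. Put $f=g$ for $z>-\theta(k)$, and $f=M$ in the layer $-\tilde\theta(k)<z\le-\theta(k)$. Above the layer, (\ref{sup}) is an equality. At a point of the layer, split the integral over $p$ in two parts.
\begin{itemize}
\item If $\omega(k-p)\ge4\eta$, then $z+\omega+\theta(p)\ge\omega/4$, so $f=g$. Replacing $z$ by $-\theta(k)$ changes this part by at most $C\eta\int S\omega^{-2}dp\le C\eta$.
\item If $\omega(k-p)<4\eta$ and $\eta$ is small, then $f\le M$. This part is $O(M\eta^3)$.
\end{itemize}
The right side of (\ref{sup}) is therefore at least $2/M-C\eta-CM\eta^3\ge1/M$. The comparison principle gives $\tilde\theta\le\varepsilon_J$.

Apply this to $\theta=0$. If $\cal N$ were empty, a positive constant would be admissible, contrary to $\min\varepsilon_J=0$. So $D(k_J,0)=0$ at some $k_J$. As $\partial_zD\le C$, the measure $\rho_{k_J}$ has an atom of weight at least $cJ$ at $-E_J$.

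This atom gives a lower bound on $\partial_zD$. Put $z_2=1+2\Omega$. Then $\partial_zD(k_J,z_2)=|\partial_zg|/g^2\ge c$. By (\ref{der}),
\[
\partial_zD(k_J,z_2)\le J+C\int|\partial_zg(p,z_2)|\,dp .
\]
By (\ref{der}) and the first inequality in (\ref{two}), the right side is at most $C\partial_zD(k,1)$ for every $k$. Since $\partial_zD$ decreases in $z$, for every admissible $\theta$ we have
\begin{equation}\label{Dz}
c\le\partial_zD(k,z)\le C\qquad(-\theta(k)\le z\le1).
\end{equation}

Now let $\varepsilon_J(k_0)\le r$. Consider the cones $\theta_m(p)=\max(0,\,m-\alpha|p-k_0|)$, and take the largest $m$ for which $\theta_m$ is admissible. Then $m\le\varepsilon_J(k_0)\le r$. By the continuation property, $D(p_0,-\theta_m(p_0))=0$ at some $p_0$ with $\alpha|p_0-k_0|\le m$, since otherwise $m$ could be increased.

Suppose $p_0\ne k_0$. We have $D(p_0,0)\le Cr$, and $D(\cdot,0)\ge0$ everywhere. A step of length $\sqrt r$ against the gradient shows that $|\nabla_kD(p_0,0)|\le C\sqrt r+\varpi(\sqrt r)$. Move $p$ from $p_0$ towards $k_0$ at unit speed, so that $\theta_m$ grows at the rate $\alpha$. The initial derivative of $D(p,-\theta_m(p))$ is at most
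\[
C\sqrt r+\varpi(\sqrt r)+\varpi(r)-c\alpha .
\]
Fix $r$ so small that this is negative. We then have a contradiction with $D\ge0$.

Hence $p_0=k_0$. The function $g(k_0,z)$ diverges at $z=-m$, so $m=\varepsilon_J(k_0)$ and
\begin{equation}\label{Z}
Z_{k_0}=J\big/\partial_zD\big(k_0,-\varepsilon_J(k_0)\big).
\end{equation}
With (\ref{Dz}) this proves (\ref{A}). The statement about the disc and the upper bound on the band width follow from (\ref{lip}).

The argument also shows that $\varepsilon_J(k)\ge\min(r,\,cD(k,0))$. For the model (\ref{tj}) take $k$ with $\gamma_k=0$. Then $S(k,p)\ge16\gamma_p^2$, whereas $S(0,p)\le8\nu_p\gamma_p^2$. By (\ref{st}),
\[
\nu_p\,g(p,2\nu_p)\le g(p,2)\le g\big(p,\omega(k-p)\big).
\]
So at $z=0$ the integral in (\ref{eq}) at momentum $0$ is at most half of that at momentum $k$. The latter lies between $c$ and $E_J$. Hence $D(0,0)\ge E_J/2\ge c$ and $\varepsilon_J(0)\ge c$. This completes the proof of A.

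\section{The equation near the edge of the spectrum}

Consider the operator $T=g_c^2S$ on continuous functions. By (\ref{prim}), $T^2$ has a positive continuous kernel. By the Jentzsch theorem, the spectral radius of $T$ is a simple eigenvalue with positive right and left eigenfunctions, and the rest of the spectrum lies in a smaller disc.

This radius equals one. At $J=0$ and $E>E_0$, (\ref{der}) gives $|g'|\ge g^2S|g'|$. Pairing with the left eigenfunction and letting $E\downarrow E_0$ shows that the radius is at most one. If it were smaller, the implicit function theorem would give a positive solution of the $J=0$ equation at some energy below $E_0$. By the comparison principle this contradicts the definition of $E_0$. Thus (\ref{P}) is justified. The invariant density of $P$ is bounded above and below, and $1-P$ has a bounded inverse on functions of zero mean.

Introduce
\begin{equation}
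x=\frac{E-E_0}J,\quad h=(\kappa J)^{1/3},\quad \zeta=h^3x,\quad \xi=\frac{g_c^2}{\kappa\varphi},\quad g=g_c+\varphi u .
\end{equation}
Note that $\av\xi=\bar\omega$. From now on a prime denotes $d/dx$. Subtracting from (\ref{eq}) the equation for $g_c$, we obtain the exact equation
\begin{equation}\label{u}
\frac{u}{1+\psi u}=P_\omega u-\zeta\xi,\qquad
(P_\omega u)(k,x)=\int P(k,p)\,u\big(p,x+\omega(k-p)\big)dp .
\end{equation}

We first estimate $u$. For $x>0$ it is decreasing and convex, and $u\le0$ by (\ref{mono}). Hence $|u'|\le|u|/x$ and $0<1+\psi u\le1$. The average of (\ref{u}) is
\[
\Big\langle\frac{\psi u^2}{1+\psi u}\Big\rangle=\av{u(p,x)-u(p,x+\omega)}+\bar\omega\zeta .
\]
At $x=1/h$ this gives $\av{u^2}\le Ch\av{|u|}+Ch^2$, so $\av{|u|}\le Ch$. Returning to (\ref{u}), we find $|u|\le Ch$ and $|u'|\le Ch^2$ at $x=1/h$, for all $k$.

Up to a real constant, $u(k,x)=\int\sigma_k(dy)/(x+y)$, where $\sigma_k$ is a positive measure on $y\ge0$. The bound on $u'$ says that $\int(y+1/h)^{-2}\sigma_k(dy)\le Ch^2$. Let $x$ be complex, and let $d$ be its distance from $(-\infty,0]$. Then
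\[
|u(k,x)-u(k,1/h)|\le Ch^2\,|x-1/h|\,\Big(1+\frac{|x-1/h|}d\Big).
\]
For every fixed $K$ it follows that
\begin{equation}\label{ud}
|u(k,x)|\le C/d\qquad(|hx|\le K),
\end{equation}
with $C$ depending on $K$.

Denote by $O_j$ a function analytic in $x$ which, for each $K$, is bounded by $Cd^{-j}$ when $|hx|\le K$ and $d\ge d_0(K)$. By Cauchy's estimate $O_j'=O_{j+1}$. We have $u=O_1$, $\zeta=O_2$ and $\zeta'=h^3=O_3$. Expansion of (\ref{u}) gives
\begin{equation}\label{exp}
(1-P)u=\psi u^2-\psi^2u^3+\int P(k,p)\Big[\omega u'(p)+\tfrac12\omega^2u''(p)\Big]dp-\zeta\xi+O_4 .
\end{equation}

Put $U=\av u$. The right side of (\ref{exp}) is $O_2$, so $u=U+O_2$. Its average is zero, so $U'=\zeta-U^2+O_3$. Inserting both relations in (\ref{exp}), we obtain
\begin{equation}
u=U-\chi U^2+\chi_1\zeta+O_3,
\end{equation}
where $(1-P)\chi_1=\omega_1-\xi$ and $\av{\chi_1}=0$. Consequently, up to $O_4$,
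\begin{gather*}
u^2=U^2-2\chi U^3+2\chi_1\zeta U,\qquad u''=2U^3-2\zeta U+h^3,\\
u'=U'+2\chi U^3-2\chi\zeta U+\chi_1h^3 .
\end{gather*}
We average (\ref{exp}) once more. The coefficient of $U^3$ is
\[
\av{\omega^2}+2\av{\omega\chi(p)}-\av{\psi^2}-2\av{\psi\chi}
=\av{(\chi(p)+\omega)^2}-\av{(\chi+\psi)^2}=\bar\omega b .
\]
The last equality holds because the mean of $\chi(p)+\omega$ at fixed $k$ is $\chi(k)+\psi(k)$. Thus the equation near the edge reduces to
\begin{equation}\label{ode}
U'=\zeta-U^2-bU^3+c_1\zeta U+c_2h^3+O_4,\qquad u=U+O_2 .
\end{equation}
The constants $c_1,c_2$ are real and independent of $J$. Their values will not be needed.

\section{The damping of the string states}

Put $s=hx$, $\ell=hd$ and $Y=U/h$, and let a dot denote $d/ds$. Equations (\ref{ud}) and (\ref{ode}) become
\begin{equation}\label{Y}
\dot Y=s-Y^2+h(-bY^3+c_1sY+c_2)+O(h^2/\ell^4),\qquad |Y|\le C/\ell .
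\end{equation}
By Montel's theorem, every sequence $J\to0$ has a subsequence along which $Y$ converges in the cut plane. The limit solves $\dot Y=s-Y^2$, so it is the logarithmic derivative of a solution of the Airy equation. It is nonpositive for all $s>0$, which excludes an admixture of ${\rm Bi}$. Hence $u/h\to\Ai'(s)/\Ai(s)$ uniformly in $k$. By the continuity theorem for Stieltjes transforms,
\begin{equation}\label{ladder}
\frac{\rho_k}{J\varphi(k)}\to\sum_n\delta_{a_n}\quad\text{vaguely in the variable }\frac{h(\lambda+E_0)}J .
\end{equation}
This locates the peaks. To resolve them we must keep the term of order $h$ in (\ref{Y}) and approach the real axis.

Let $W$ be the real solution of $\ddot W=sW$ with $W(1)=\Ai(1)$ and $\dot W(1)=Y(1)W(1)$. Then $W\to\Ai$ locally uniformly, and $W$ has real zeros $s_m\to-a_m$. Put $A=\dot W/W$ and $Q=W^2(Y-A)$. Then $Q(1)=0$ and
\begin{equation}\label{Q}
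\dot Q=-Q^2/W^2+W^2\big[h(-bY^3+c_1sY+c_2)+O(h^2/\ell^4)\big].
\end{equation}
Define $R=W^2(-bA^3+c_1sA+c_2)$. This function is meromorphic and real on the real axis. It has simple poles at the points $s_m$, with residues $-b\dot W(s_m)^2$.

Fix $n$. We integrate (\ref{Q}) through the upper half-plane from $1$ to $s_n+i$, and then down to $s_*=s_n+ih^{2/3}$. On the first part of the path $Y-A=O(h)$ by Gronwall's inequality, so $Q=h\int_1^sR\,ds+O(h^2)$. On the vertical part $|W|\asymp\ell$ and $|A|,|Y|\le C/\ell$, which gives
\[
|\dot Q-hR|\le C(|Q|+h)^2/\ell^2 .
\]
As long as $|Q|\le h\ln^2h$, the integral of the right side is $O(h^{4/3}\ln^4h)=o(h)$. Also $h\int_1^sR\,ds=O(h|\ln h|)$. So for small $h$ the assumed bound on $Q$ persists down to $s_*$.

The path passes above the poles $s_1,\dots,s_{n-1}$. Each of them adds $i\pi$ times its residue to the integral. Therefore
\begin{equation}\label{Qs}
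-\frac{Q(s_*)}{h\dot W(s_n)^2}=b\ln\frac{s_*-s_n}h+i\pi b\,w_n+\beta+o(1),
\end{equation}
where $\beta$ is real and $\beta=O(|\ln h|)$.

Put $X=1/U=1/(hY)$. Since $\ddot W(s_n)=0$, at the point $s_*$ we have
\[
\frac1Y=\frac1A-\frac Q{\dot W^2}+O\Big(\frac{|Q|^2}\ell\Big)
=s_*-s_n-\frac Q{\dot W(s_n)^2}+o(h).
\]
In particular $X=ih^{-1/3}+O(|\ln h|)$, so the logarithm in (\ref{Qs}) may be replaced by $\ln X$. With the real number $x_n=s_n/h-\beta$ we obtain
\begin{equation}\label{start}
X-b\ln X=x-x_n+i\Delta_n+o(1)\qquad\text{at }x=s_*/h .
\end{equation}

We continue from this point horizontally to ${\rm Re}\,x=x_n$, a distance $O(|\ln h|)$, and then vertically down. On this path $d={\rm Im}\,x\le h^{-1/3}$. As long as $|X-id|\le d/2$, equation (\ref{ode}) gives $X'=1+b/X+O(d^{-2})$. Hence
\[
(X-b\ln X)'=1+O(d^{-2}).
\]
So (\ref{start}) remains true with the error $O(1/d)+o(1)$. This implies $X=id+O(\ln d)$, and the assumed bound on $X$ persists while $d$ exceeds a fixed constant. Thus, for every fixed and sufficiently large $d$, as $J\to0$,
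\begin{equation}\label{end}
\frac1{U(x_n+id)}=id+b\ln(id)+i\Delta_n+O\Big(\frac{\ln d}d\Big)+o(1).
\end{equation}
The term $i\Delta_n$ is the only trace left by the lower peaks. We put $\Lambda_n=-E_0-Jx_n$; these energies have the asymptotic form stated in B.

\section{The line shape}

Consider the functions $u(k,x_n+z)$ for ${\rm Im}\,z>0$. By (\ref{ud}) they are bounded by $C/{\rm Im}\,z$. By (\ref{u}) they are equicontinuous in $k$ when ${\rm Im}\,z$ is large. By the Arzel\`a--Ascoli and Vitali theorems, subsequences converge locally uniformly in $z$ and uniformly in $k$. Each limit $v$ is continuous in $k$ and satisfies
\begin{equation}\label{lim}
v=(1+\psi v)\,P_\omega v,\qquad v(k,z)=\int\frac{\mu_k(dy)}{z+y}.
\end{equation}
The representation by finite positive measures follows from ${\rm Im}\,v\le0$ and the bound (\ref{ud}). By (\ref{ode}) and (\ref{end}), as $d\to\infty$,
\begin{equation}\label{asy}
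v(k,id)=\av{v(\cdot,id)}+O(d^{-2}),\qquad
\frac1{\av{v(\cdot,id)}}=id+b\ln(id)+i\Delta_n+o(1).
\end{equation}
It follows that $id\,v(k,id)=1+O(\ln d/d)$. So the $\mu_k$ are probability measures, and taking the real part gives
\begin{equation}\label{tail}
\mu_k(|y|>d)\le C\ln d/d,\qquad \int|y|^{2/3}\mu_k(dy)\le C .
\end{equation}

We now show that (\ref{lim}) and (\ref{asy}) have only one solution. Pass to the time representation
\[
v=-i\int_0^\infty e^{i\tau z}f(k,\tau)\,d\tau,\qquad f(k,\tau)=\int e^{i\tau y}\mu_k(dy).
\]
Then $|f|\le1$, and $f=1+O(\tau^{2/3})$ by (\ref{tail}). Let $P_\tau$ have the kernel $P(k,p)e^{i\tau\omega(k-p)}$, and put $\hat f(\tau)=P_\tau f(\tau)$. Equation (\ref{lim}) becomes the Volterra equation
\begin{equation}\label{vol}
(1-P_\tau)f(\tau)=-i\psi\int_0^\tau f(\tau')\hat f(\tau-\tau')\,d\tau' .
\end{equation}

For $\tau>0$ the modulus of the kernel of $P_\tau^2$ does not exceed the kernel of $P^2$. The inequality is strict on the diagonal, because of (c) and because $\omega(q)+\omega(-q)$ takes all values in an interval. Hence $\|P_\tau^2\|<1$ in the supremum norm, and $1-P_\tau$ is invertible. Near $\tau=0$ the leading eigenvalue of $P_\tau$ is $1+i\tau\bar\omega+O(\tau^2)$, so that
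\begin{equation}\label{res}
(1-P_\tau)^{-1}=\frac i{\tau\bar\omega}\av{\,\cdot\,}+O(1).
\end{equation}

Let $f_1,f_2$ correspond to two solutions $v_1,v_2$ with the same $\Delta_n$. Put
\[
\delta=f_1-f_2,\qquad N(\tau)=\int_0^\tau\|\delta\|\,d\tau',\qquad I(\tau)=\int_0^\tau\av\delta\,d\tau' .
\]
Then $N=O(\tau^{5/3})$. Subtract the two equations (\ref{vol}) and use (\ref{res}). The singular term is independent of $k$, so $\delta-\av\delta=O(N)$. Each of the two convolutions in the difference then equals $I+O(\tau^{2/3}N)$. Since $\av\psi=\bar\omega$, for small $\tau$ we have
\begin{equation}\label{dl}
\delta(k,\tau)=2I(\tau)/\tau+O(\tau^{-1/3}N).
\end{equation}
The derivative of $I/\tau^2$ is therefore $O(\tau^{-2/3})$. So $I/\tau^2$ has a limit $c_0$ as $\tau\to0$, and $\delta=2c_0\tau+o(\tau)$. At $z=id$ this gives $\av{v_1-v_2}=-2ic_0d^{-2}+o(d^{-2})$. By (\ref{asy}) the left side is $o(d^{-2})$. Thus $c_0=0$ and $N=o(\tau^2)$.

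Equation (\ref{dl}) also gives $dN/d\tau\le(2/\tau+C\tau^{-1/3})N$. Hence $N(\tau)/\tau^2\le CN(\tau')/\tau'^2$ for small $\tau>\tau'$. Letting $\tau'\to0$ shows that $N=0$ near $\tau=0$. On any compact interval of $\tau>0$, (\ref{vol}) gives $\|\delta\|\le CN$, so $N=0$ everywhere. Uniqueness is proved, and with it the convergence of $u(k,x_n+z)$ without passing to subsequences.

From now on let $v$ and $\mu_k$ denote the limit for $n=1$, where $\Delta_1=0$. The function $v(k,z+i\Delta_n)$ solves (\ref{lim}) with the measures $\mu_k*L_{\Delta_n}$. It satisfies (\ref{asy}) with the constant $\Delta_n$. By uniqueness it is the limit at the $n$-th peak. The continuity theorem for Stieltjes transforms now gives (\ref{B}).

It remains to relate $\Lambda_1$ to the bottom of the spectrum. By (\ref{ladder}), the total weight of $\rho_k$ below the midpoint of $\Lambda_1$ and $\Lambda_2$ is $J\varphi(k)(1+o(1))$. By (\ref{B}) and (\ref{tail}), all but an arbitrarily small fraction of it lies within $O(J)$ of $\Lambda_1$. The atom of $\rho_{k_J}$ at $-E_J$ has weight at least $cJ$, so $(-E_J-\Lambda_1)/J$ is bounded. If $y_*$ is a limit point of this ratio, all $\mu_k$ are supported in $[y_*,\infty)$, and one of them has an atom at $y_*$. Hence $y_*$ is unique. We shift all $\Lambda_n$ by the same amount $-E_J-\Lambda_1$, and shift the measures $\mu_k$ by $-y_*$. This completes the proof of B and shows that $\min\varepsilon=0$.

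Finally let $\varepsilon(k)<r$. By (\ref{B}), $\limsup\varepsilon_J(k)\le\varepsilon(k)$, so (\ref{A}) applies for small $J$. Every limit point of $\varepsilon_J(k)$ is then an atom of $\mu_k$, and therefore $\varepsilon_J(k)\to\varepsilon(k)$. By (\ref{Dz}) and (\ref{Z}), for small $\eta>0$,
\[
\eta\,g(k,-\lambda_k+J\eta)=Z_k/J+O(\varpi(\eta))
\]
uniformly in $J$. By (\ref{main}) and Vitali's theorem, the left side tends to
\[
\eta\Big[g_c(k)+\varphi(k)\int\frac{\mu_k(dy)}{y-\varepsilon(k)+\eta}\Big].
\]
Letting $\eta\to0$ proves (\ref{Cc}).

Thus for $J\ll t$ all the low string peaks have the same momentum dependence and the same intrinsic shape $\mu_k$. The lowest peak contains a true pole near the bottom of the band, with residue proportional to $J/t$. The $n$-th peak is broadened by a Lorentzian of half-width $\pi bw_nJ$, which is small compared with the spacing $t^{1/3}J^{2/3}$. The tabulated values of $\Ai'(-a_m)$ \cite{dl} give $w_2\approx0.762$, $w_3\approx1.518$ and $w_4\approx2.272$, and $w_n\sim3n/4$ for large $n$. The ratios of the Lorentzian widths do not depend on the vertex, on the magnon spectrum or on the primary dispersion.

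\end{document}
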